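# Roots of holonomy and line bundles on moduli stacks of parahoric torsors

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the Picard group of the moduli stack of torsors under a parahoric group scheme on a curve, with simple and simply connected generic fibre, over any algebraically closed field. This proves a conjecture of Damiolini and Hong and removes the tameness assumption from Heinloth's solution of a conjecture of Pappas and Rapoport. The missing line bundle is obtained from an algebraic version of the square root of gerbe holonomy.

## 1. Introduction

This paper is about line bundles on the moduli stack $\mathrm{Bun}_{\mathcal G}$ of torsors under a parahoric group scheme $\mathcal G$ on a smooth projective curve $X$. Such torsors include parabolic bundles and equivariant bundles on Galois covers of $X$. We take the generic fibre of $\mathcal G$ to be simple and simply connected. For constant $\mathcal G$, the Picard group is generated by a line bundle of central charge 1 [16, 21, 8]. Pappas and Rapoport [18] conjectured that in general it is an extension of $\mathbb Z$ by the character groups $X^*(\mathcal G_x)$ of the fibres. Heinloth [14] proved this when the generic fibre splits over a tamely ramified extension.

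Heinloth's theorem does not determine the central charge of the generator. The affine flag variety at each point $x$ forces it to be divisible by an explicit integer $n_x$. Damiolini and Hong [6] conjectured that there is no other constraint. In characteristic zero they gave a descent criterion in terms of twisted conformal blocks and used it to verify the conjecture for several families of group schemes, mainly of Iwahori type. These are the strongest results known to us.

We prove both conjectures in every characteristic, with wild ramification allowed. They are contained in an exact sequence

$$0\to\bigoplus_x X^*(\mathcal G_x)\to \mathrm{Pic}(\mathrm{Bun}_{\mathcal G})\xrightarrow{\ c\ }\mathbb Z\to\bigoplus_x\mathrm{Pic}(\mathcal G_x)\to H^2_{\text{ét}}(\mathrm{Bun}_{\mathcal G},\mathbb G_m),\tag{1.1}$$

where $c$ is the central charge and $1\in\mathbb Z$ is sent to a generator of each $\mathrm{Pic}(\mathcal G_x)\cong\mathbb Z/n_x$.

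The main difficulty is to extract a root. For bundles equivariant under a group $\Gamma$ acting on a cover $C\to X$, the theta bundle of $C$ has central charge $|\Gamma|$, whereas one needs central charge 1. Gawędzki [13] met the same problem for Wess–Zumino amplitudes in his study of topological insulators. He obtained the square root of the gerbe holonomy of an equivariant field by evaluating the local formula for the holonomy on the quotient surface. At the fixed points, that formula leaves behind fibres of a flat line bundle on the fixed-point set of the target. This line bundle is trivial if the fixed-point set is 1-connected, and the root then exists.

We carry that idea over to algebraic geometry. The basic gerbe is replaced by the central extension by $K_2$ of Brylinski and Deligne [4], the surface integral by the push-forward along $X$, and the fixed-point set by the fibre $\mathcal G_x$. The flat line bundle becomes a residue in $\mathrm{Pic}(\mathcal G_x)$. The construction takes place on the quotient $X$ and never uses the cover, so wild ramification does no harm.

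Several ingredients come from elsewhere. The analogy between gerbe holonomy and reciprocity laws is due to Brylinski and McLaughlin [3], and residues of $K_2$-extensions appear in [4, §12]. Gaitsgory [12] built line bundles from such extensions for constant groups. The use of generic trivializations in Sec. 4 is in the spirit of [8, 11]. In the tame case, Propositions 1 and 2 below are known [14, 27], and we give proofs that do not need tameness.

The paper is organized as follows. Sec. 2 recalls parahoric torsors and defines the degrees of a line bundle. Sec. 3 shows that the central charge is the same at all points, and Sec. 4 that a line bundle is determined by its degrees. Sec. 5 extends the central extension across the special fibres. Sec. 6 constructs from it a line bundle of central charge 1. Sec. 7 derives (1.1), and Sec. 8 applies it to Galois covers. The Appendix lists the local root data.

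## 2. Parahoric torsors and Hecke lines

Let $k$ be an algebraically closed field, $X$ a smooth connected projective curve over $k$, and $F=k(X)$. We write $O_x$ for the completed local ring at $x\in X(k)$, $F_x$ for its fraction field and $\mathbb A$ for the adeles. Let $G$ be an absolutely almost simple, simply connected group over $F$, with dual Coxeter number $h^\vee$. We shall use two classical facts:

- $G$ is quasi-split and $H^1(F,G)=1$ [22, 1].
- $G(F)$ equals its commutator subgroup [23, 24].

Fix a maximal torus $T$ of a Borel subgroup of $G$. Let $A\neq1$ and $A_x\supset A$ be its maximal split subtori over $F$ and over $F_x$.

**Definition 1.** A parahoric group scheme is a smooth affine group scheme $\mathcal G$ over $X$ with generic fibre $G$ whose restriction to each $O_x$ is the Bruhat–Tits scheme of a parahoric subgroup of $G(F_x)$.

The fibres of $\mathcal G$ are connected, and almost all of them are semisimple. The stack $\mathrm{Bun}_{\mathcal G}$ is smooth and locally of finite type, with affine diagonal [14]. Every torsor on $X$ is generically trivial. Torsors with a generic trivialization correspond, by regluing, to the elements of $G(\mathbb A)/\prod_x\mathcal G(O_x)$.

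We recall the local theory [2, 25]. The Iwahori subgroups of $G(F_x)$ are conjugate, and are the stabilizers of the chambers of a building. Fix one of them, $I_x$, and let $\Delta_x$ be the set of simple affine roots. The special fibre of the scheme of $I_x$ is connected and solvable, with maximal torus identified with $A_x$. The parahoric subgroups containing $I_x$ correspond to the proper subsets $J\subset\Delta_x$, called their types. The special fibre of type $J$ has the same maximal torus and has simple coroots $\alpha_i^\vee\in X_*(A_x)$, $i\in J$. The group $I_x$ is the preimage of a Borel subgroup of that fibre. There is an exact sequence

$$0\to X^*(A_x)\xrightarrow{\ \chi\mapsto(\langle\chi,\alpha_i^\vee\rangle)\ }\mathbb Z^{\Delta_x}\xrightarrow{\ d\mapsto\sum\check a_id_i\ }\mathbb Z\to0,\qquad\text{with}\quad\sum_{i\in\Delta_x}\check a_i=h^\vee,\tag{2.1}$$

where the $\check a_i$ are the dual Kac labels (see Appendix). If $\mathcal G_x$ is semisimple, then $\mathcal G(O_x)$ has type $\Delta_x\setminus\{0\}$ and $\check a_0=1$.

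Choose a finite set $R\subset X(k)$ containing every point where $\mathcal G$ is not semisimple, and at least one point $x_0$ where it is. For $x\in R$, choose $I_x\subset\mathcal G(O_x)$ and let $J_x$ be the type of $\mathcal G(O_x)$. Let $\mathcal I$ be the parahoric group scheme obtained by replacing these $\mathcal G(O_x)$ by $I_x$, and set
$$M=M_R=\mathrm{Bun}_{\mathcal I}.$$

If each $I_x$ is enlarged to a parahoric subgroup, then an $\mathcal I$-torsor is a torsor under the larger scheme together with Borel reductions of its fibres over $R$ [17]. The forgetful map from $M$ is therefore a smooth bundle of flag varieties. This applies to $f:M\to\mathrm{Bun}_{\mathcal G}$. It also applies to the $\mathbb P^1$-bundle $p_{x,i}:M\to M_{x,i}$ obtained by enlarging a single $I_x$ to the parahoric subgroup $Q_i$ of type $\{i\}$. We call the fibres of $p_{x,i}$ *Hecke lines* of type $(x,i)$.

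Any two points of $M$ lift to points of some $M_{R'}$, $R'\supset R$, that are joined by a chain of Hecke lines, because torsors are generically trivial and buildings are connected by galleries. Hence $M$ is connected.

**Definition 2.** For $L\in\mathrm{Pic}(M)$, let $d_{x,i}(L)$ be the degree of $L$ on the Hecke lines of type $(x,i)$. The central charge of $L$ at $x$ is
$$c_x(L)=\sum_{i\in\Delta_x}\check a_i\,d_{x,i}(L).$$

These numbers do not change when $L$ is pulled back to $M_{R'}$.

**Example 1.** A character $\chi\in X^*(A_x)=X^*(\mathcal I_x)$, applied to the fibre at $x$ of the universal torsor, gives a line bundle $L_{x,\chi}$. With the appropriate sign convention, $d_{x,i}(L_{x,\chi})=\langle\chi,\alpha_i^\vee\rangle$, and its degrees at the other points vanish. By (2.1), these bundles realize every system of degrees with all $c_x=0$.

**Example 2.** The canonical bundle $\omega$ of $M$ has fibre $\det R\Gamma(X,\mathrm{ad}P)$ at $P$. Since $p_{x,i}$ is a smooth $\mathbb P^1$-bundle, all its degrees equal $-2$. Hence $c_x(\omega)=-2h^\vee$ for every $x\in R$.

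## 3. Central charge

**Proposition 1.** For $L\in\mathrm{Pic}(M)$, the integer $c_x(L)$ does not depend on $x\in R$.

**Proof.** We shall read off $c_x(L)$ from the action of $A$ on fibres of $L$.

1. View the split torus $A$ as a group over $k$. After enlarging $R$, the inclusion $A\subset G$ extends to a homomorphism into $\mathcal I$ over $X\setminus R$. Conjugating the groups $I_x$ replaces $\mathcal I$ by the automorphism scheme of an $\mathcal I$-torsor, which changes neither $M$ nor its Hecke lines. We may thus assume that the chamber of each $I_x$ lies in the apartment of $A_x$. Then $A$ maps to $\mathcal I$ over all of $X$.

2. For $n\in N_G(T)(F_x)$, let $P_n$ be the trivial torsor reglued at $x$ by $n$. The torus $A$ acts on $P_n$, and hence on the fibre $L_{P_n}$ by a weight $w_L(n)\in X^*(A)$. If $s_i$ represents a simple affine reflection, then $P_n$ and $P_{ns_i}$ are two $A$-fixed points of the Hecke line $nQ_i/I_x$, on which $L$ is $A$-equivariant. Therefore $w_L(ns_i)-w_L(n)$ equals $d_{x,i}(L)$ times a tangent weight of that line, which does not depend on $L$.

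3. Fix a nontrivial cocharacter $\lambda$ of $A$ and a uniformizer $t_x$. Since $G$ is simply connected, $\lambda(t_x)$ is a product of elements $s_i$ modulo $I_x$. By step 2,
$$w_L(\lambda(t_x))-w_L(1)=\varphi_x\big((d_{x,i}(L))_i\big)$$
for a homomorphism $\varphi_x:\mathbb Z^{\Delta_x}\to X^*(A)$ independent of $L$. The left-hand side vanishes for $L=L_{x,\chi}$, because $\lambda(t_x)$ commutes with $A$. By (2.1), there is $\beta_x\in X^*(A)$ such that
$$w_L(\lambda(t_x))-w_L(1)=c_x(L)\,\beta_x\qquad\text{for all }L.\tag{3.1}$$

4. The torsor $P_{\lambda(t_x)}$ is induced by $\lambda$ from the line bundle $\mathcal O(\pm x)$. These torsors, with their $A$-actions, form a family over the connected curve $X$. Hence the left-hand side of (3.1) does not depend on $x$. Taking $L=\omega$ shows, by Example 2, that $\beta_x=\beta$ does not depend on $x$.

By Riemann–Roch, the left-hand side of (3.1) for $L=\omega$ is $\pm\sum_a\langle a,\lambda\rangle a$, where $a$ runs over the weights of $A$ on $\mathrm{Lie}\,G$ with multiplicity. Its pairing with $\lambda$ is nonzero, so $\beta\ne0$. The claim now follows from (3.1). ■

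We shall write $c(L)$ for the common value. For $L\in\mathrm{Pic}(\mathrm{Bun}_{\mathcal G})$ we put $c(L)=c(f^*L)$. This is the degree of $L$ on the Hecke line of type $(x_0,0)$, which is the usual central charge on the affine Grassmannian.

## 4. Galleries and rigidity

Fix $P\in M(k)$, $x\in R$ and a word $i_1,\dots,i_m$ in $\Delta_x$. Put $Z_0=\mathrm{Spec}\,k$, mapped to $M$ by $P$, and
$$Z_j=Z_{j-1}\times_{M_{x,i_j}}M,$$
mapped to $M$ by the second projection. Then $Z=Z_m$ is a smooth projective variety with a map $e:Z\to M$. After trivializing $P$ over $O_x$, the points of $Z$ are the galleries of the given type that start at the chamber of $I_x$, with repeated chambers allowed. Away from $x\times Z$, the family of torsors defined by $e$ is the constant family $P$.

**Lemma 1.** The word can be chosen so that $e$ is smooth at a point $z$ with $e(z)\cong P$.

**Proof.** Write $\mathfrak g=(\mathrm{Lie}\,G)(F_x)$, and let $\mathfrak i_C\subset\mathfrak g$ be the Lie algebra of the Iwahori scheme of a chamber $C$. We first show that $V=\sum_C\mathfrak i_C$ equals $\mathfrak g$.

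The group $V$ is stable under $G(F_x)$. It contains a lattice in each nonzero weight space of $A_x$. Applying $A_x(F_x)$, we see that it contains these weight spaces entirely. The largest $F_x$-subspace of $V$ is stable under the Zariski dense subgroup $G(F_x)$, so it is an ideal of $\mathfrak g$. Over the algebraic closure, this ideal contains every root space, since $T$ is the centralizer of $A_x$. It therefore contains the differentials of the coroots, which span $\mathrm{Lie}\,T$ because $G$ is simply connected. Thus $V=\mathfrak g$.

Regluing at $x$ gives a surjection $\delta:\mathfrak g\to H^1(X,\mathrm{ad}P)$ onto the finite-dimensional space of first-order deformations of $P$. Choose finitely many chambers $C$ for which the spaces $\delta(\mathfrak i_C)$ span it. Let $z=(C_0,\dots,C_m=C_0)$ be a closed gallery that starts at the chamber of $I_x$ and visits all of them. Then $e(z)\cong P$.

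Write $C_j=g_1\cdots g_jC_0$ with $g_j\in Q_{i_j}$. For $\xi\in\mathfrak i_{C_0}$, replacing $g_j$ by $(1+\epsilon\xi)g_j$ defines a tangent vector at $z$. Its image under $de$ is $\delta(\mathrm{Ad}(g_1\cdots g_{j-1})\xi)$. So the image of $de$ contains every $\delta(\mathfrak i_{C_{j-1}})$, and $de$ is surjective at $z$. □

Denote by $Z_P^\circ\subset Z$ the open set where $e$ is smooth. Together, the $Z_P^\circ$ form a smooth atlas of $M$.

**Proposition 2.** A line bundle $L$ on $M$ with all $d_{x,i}(L)=0$ is trivial.

**Proof.** We construct a section on $k$-points and then show that it is regular.

1. For every $R'\supset R$, all degrees of the pullback of $L$ to $M_{R'}$ vanish. Indeed, at a new point $y$, the Hecke lines of type $(y,i)$ with $i\neq0$ are contracted in $M$. The remaining degree equals $c_y(L)$, which is zero by Proposition 1.

2. Consider the product building $\prod_{y\in R'}G(F_y)/I_y$. Regluing the trivial torsor attaches to each chamber a fibre of $L$. The chambers containing a given panel are the points of a Hecke line, on which $L$ is trivial. This defines a transport of fibres along galleries.

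The chambers of a spherical residue are the points of a flag variety mapping to $M_{R'}$. The bundle $L$ is trivial on it, having degree zero on its Schubert curves. So the transport around a closed gallery in a spherical residue is the identity. Any closed gallery in a building can be contracted by moves within spherical residues of rank at most two [19, Theorem 4.3]. The transport therefore depends only on the endpoints.

3. Let $D=G(\mathbb A)/\prod_y\mathcal I(O_y)$ be the set of generically trivialized $\mathcal I$-torsors. Any two elements of $D$ lift to chambers for a large enough $R'$, and step 2 identifies the fibres of $L$ over them. The identification does not depend on the lifts, since all lifts of one element lie in a residue that is contracted in $M$. It does not change when $R'$ is enlarged. It commutes with the action of any $\gamma\in G(F)$, as one sees by including the poles of $\gamma$ in $R'$.

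The parallel sections of $L$ over $D$ thus form a line, on which $G(F)$ acts by a character. That character is trivial because $G(F)$ is perfect. We obtain nonzero vectors $s(P)\in L_P$, $P\in M(k)$, that are preserved by isomorphisms of torsors and by transport along Hecke lines.

4. Since $L$ descends to each $M_{x,i}$, the pullback of $L$ to $Z_j$ is canonically the pullback of its pullback to $Z_{j-1}$. By induction, $s$ is a regular nowhere vanishing section on every $Z$, and hence on the atlas $U=\bigsqcup_PZ_P^\circ$. Its two pullbacks to the reduced scheme $U\times_MU$ agree at all $k$-points, so they are equal. Thus $s$ descends to a trivialization of $L$. ■

## 5. The central extension and its residues

We need the following properties of the sheaf $K_2$ on smooth $k$-varieties $Y$ [20, 5]. Its Zariski and Nisnevich cohomologies agree and are homotopy invariant. They are computed by the Gersten complex

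$$C(Y):\qquad K_2(k(Y))\xrightarrow{\ \partial\ }\bigoplus_{y\in Y^{(1)}}k(y)^*\longrightarrow\bigoplus_{y\in Y^{(2)}}\mathbb Z,\tag{5.1}$$

where $\partial$ is the tame symbol. This complex comes from an acyclic resolution of $K_2$ and is functorial for smooth maps.

For a smooth divisor $D\subset Y$, the tame symbol gives
$$H^j_D(Y,K_2)\cong H^{j-1}(D,\mathcal O^*).\tag{5.2}$$
Its inverse is locally induced by $u\mapsto\{t,u\}^{\pm1}$, where $t$ is an equation of $D$. So (5.2) commutes with pullbacks transversal to $D$. A section of $K_2$ on $Y\setminus D$ extends to $Y$, uniquely, if and only if its tame symbol along $D$ is 1. A $K_2$-torsor on $Y\setminus D$ has a residue in $\mathrm{Pic}(D)$, and it extends if and only if that residue vanishes.

A central extension of a smooth group scheme by $K_2$ amounts to a $K_2$-torsor $\mathcal E$ on it, together with an associative section $\mu$ of $\mathrm{mult}^*\mathcal E\otimes p_1^*\mathcal E^{-1}\otimes p_2^*\mathcal E^{-1}$. By [4, Theorem 4.7 and §11], the group $G$ has such an extension with the following property. Over a field splitting $G$, the root homomorphisms $x_\alpha$ lift uniquely to homomorphisms $\tilde x_\alpha$, and the elements

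$$\tilde w_\alpha(a)=\tilde x_\alpha(a)\tilde x_{-\alpha}(-a^{-1})\tilde x_\alpha(a),\qquad\tilde h_\alpha(a)=\tilde w_\alpha(a)\tilde w_\alpha(-1)$$

satisfy

$$\tilde h_\alpha(a)\tilde h_\alpha(b)=\{a,b\}^{q_\alpha}\,\tilde h_\alpha(ab),\qquad q_\alpha=1\ \text{ for long }\alpha.\tag{5.3}$$

This extension $(\mathcal E,\mu)$ spreads out to $\mathcal G$ over a dense open set $X^\circ\subset X$. For $x\notin X^\circ$, let $r_x\in\mathrm{Pic}(\mathcal G_x)$ be the residue of $\mathcal E$ along $\mathcal G_x$. It plays the part of the flat line bundle on the fixed-point set in [13].

**Proposition 3.** The $m$-th power of $(\mathcal E,\mu)$ extends to a central extension of $\mathcal G$ over $X$ if and only if $mr_x=0$ for all $x\notin X^\circ$.

**Proof.** The condition is necessary by (5.2). Assume that it holds, and work over a small neighbourhood $V$ of a point $x\notin X^\circ$, with local parameter $t$. Choose an extension of the torsor $\mathcal E^m$ to $\mathcal G_V$.

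The section $\mu^m$ has a tame symbol $u\in\mathcal O(\mathcal G_x\times\mathcal G_x)^*$. Associativity gives
$$u(g,h)\,u(gh,l)=u(h,l)\,u(g,hl).$$
Since $\mathcal G_x$ is connected, Rosenlicht's lemma gives $u(g,h)=a\,\chi_1(g)\chi_2(h)$ with $a\in k^*$ and characters $\chi_1,\chi_2$. The identity above becomes $\chi_1(g)=\chi_2(l)$ for all $g,l$, so both characters are trivial.

Multiply the identification of the extended torsor with $\mathcal E^m$ over $V\setminus x$ by $\{t,a\}^{\pm1}$. For the right sign, $u$ becomes 1, and $\mu^m$ extends. It remains associative because sections of $K_2$ are determined by their generic values. Repeat this at each point of $X\setminus X^\circ$. ■

## 6. The holonomy line bundle

Let $\mathcal H$ be the parahoric group scheme equal to $\mathcal G$ at $x_0$ and to $\mathcal I$ elsewhere. Each fibre of $\mathcal H$ is either connected solvable or semisimple and simply connected, so its Picard group is trivial. By Proposition 3, $\mathcal E$ extends to $\mathcal H$. Pulling back to $\mathcal I$ gives a central extension of Nisnevich sheaves on smooth $X$-schemes,

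$$1\to K_2\to\tilde{\mathcal I}\to\mathcal I\to1.\tag{6.1}$$

Let $S$ be a smooth variety and $P$ a Nisnevich-locally trivial $\mathcal I$-torsor on $X\times S$. The local lifts of $P$ to $\tilde{\mathcal I}$ form a gerbe, with class $\sigma(P)\in H^2(X\times S,K_2)$.

We integrate this class over $X$ by the push-forward of cycle complexes

$$\mathrm{pr}_*:C(X\times S)\longrightarrow\big[\,k(S)^*\to\mathrm{Div}(S)\,\big][-1].\tag{6.2}$$

In degree 1 it takes the product of norms over the divisors that dominate $S$. In degree 2 it is the push-forward of cycles. It is a map of complexes, by Weil reciprocity and the compatibility of norms with divisors, and it commutes with smooth base change in $S$ [20, §4]. The complex in brackets computes the cohomology of $\mathcal O_S^*$.

We now choose an atlas of $M$ on which this applies. Take the charts $Z_P^\circ$ of Sec. 4 with $x=x_0$. For the trivial torsor $P_1$ and each $i\in\Delta_{x_0}$, add the chart
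$$U_i=Z^\circ_{P_1}\times_{M_{x_0,i}}M,$$
which is smooth over $M$ by the second projection. It contains the Hecke line $\ell_i$ of type $(x_0,i)$ through $P_1$. Let $U$ be the disjoint union of all these charts.

The universal torsor on $X\times U$ is Nisnevich-locally trivial. Away from $x_0$, it is pulled back on each chart from a torsor on $X$, which is trivial at the generic point and at each closed point. At a point of $x_0\times U$, it restricts to a torsor under a split solvable group over a field. Such a torsor has a rational point, which lifts to a Nisnevich neighbourhood by smoothness.

Let $U_\bullet$ be the Čech nerve of $U\to M$, taken with its face maps only. All of these maps are smooth. The universal torsor on $X\times U_\bullet$ and the sequence (6.1) give a class $\sigma\in H^2(X\times U_\bullet,K_2)$. This group is computed by the double complex $C(X\times U_\bullet)$. Hence (6.2) maps it to $H^1(U_\bullet,\mathcal O^*)$, the group of line bundles on $U$ with descent data, which is $\mathrm{Pic}(M)$.

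**Definition 3.** The holonomy line bundle is $\Lambda=\mathrm{pr}_*\sigma\in\mathrm{Pic}(M)$.

**Remark.** The relation with [13] is easiest to see on a field $\gamma:X\times S\to\mathcal I$ over $X$. Choose a lift $\tilde\gamma$ at the generic point and a regular lift $\tilde\gamma_v$ at each closed point $v$ of $X_{k(S)}$. Then (6.2) assigns to $\gamma^*\mathcal E$ the amplitude
$$\prod_v\mathrm{Nm}_{k(v)/k(S)}\,\partial_v\big(\tilde\gamma\,\tilde\gamma_v^{-1}\big).$$
Changing a $\tilde\gamma_v$ does not affect its factor, and changing $\tilde\gamma$ does not affect the product. The product runs over the quotient curve, and Proposition 3 is what makes the factors at its special points meaningful.

**Proposition 4.** $c(\Lambda)=\pm1$.

**Proof.** We compute the degrees of $\Lambda$ at $x_0$.

1. On $X\times U_i$, the universal torsor is trivialized away from $x_0\times U_i$. So $\sigma$ comes from a class supported on that divisor, and $\Lambda|_{U_i}$ is the line bundle corresponding to this class under (5.2). The identification commutes with restriction to $\ell_i\cong\mathbb P^1$.

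By excision, we may replace $X$ by a small étale neighbourhood $N$ of $x_0$, with a single point over $x_0$ and a function $t$ cutting it out. We choose $N$ so that $\mathcal H_N$ is split and $I_{x_0}$ is standard. The lifts $\tilde x_\alpha$ are then defined over all of $N$. Indeed, by homotopy invariance a central extension of $\mathbb G_{a,N}$ by $K_2$ has a unique splitting.

2. Write the $i$-th simple affine root as $(\alpha,m)$. Either $\alpha$ is a simple root and $m=0$, or $i=0$, $\alpha$ is the lowest root and $m=1$. The line $\ell_i=Q_i/I_{x_0}$ is covered by two affine charts with coordinates $s$ and $s^{-1}$. On them, the gluing functions of the torsor have the lifts

$$\tilde g_0=\tilde x_{-\alpha}(t^{-m}s),\qquad\tilde g_\infty=\tilde x_\alpha(t^m/s)\,\tilde w_\alpha(-t^m).$$

The definition of $\tilde w_\alpha$ gives $\tilde g_0=\tilde x_\alpha(t^m/s)\,\tilde w_\alpha(-t^m/s)\,\tilde x_\alpha(t^m/s)$. Using $\tilde w_\alpha(a)=\tilde h_\alpha(a)\tilde w_\alpha(1)$ and (5.3), we find

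$$\tilde g_\infty^{-1}\tilde g_0=\{-t^m,s\}^{q_\alpha}\cdot\Big(\tilde w_\alpha(1)^{-1}\,\tilde h_\alpha(1/s)\,\tilde w_\alpha(1)\,\tilde x_\alpha(t^m/s)\Big).\tag{6.3}$$

3. The expression in parentheses is regular on $N\times\mathbb G_m$. It lies over the transition function between the two charts, which takes values in $\mathcal I$. It is therefore a lift of that function to $\tilde{\mathcal I}$.

Consequently $\sigma$ is represented by the Čech cocycle $\{-t^m,s\}^{\pm q_\alpha}$. Its tame symbol along $t=0$ is $s^{\pm mq_\alpha}$, the transition function of a line bundle of degree $\pm mq_\alpha$ on $\mathbb P^1$. This degree is $0$ for $i\ne0$. It is $\pm1$ for $i=0$, because the lowest root is long. Since $\check a_0=1$, we get $c(\Lambda)=\pm1$. ■

Replacing $\Lambda$ by its inverse if necessary, we assume from now on that $c(\Lambda)=1$.

## 7. The Picard group

For $x\in R$, put
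$$n_x=\gcd\{\check a_i: i\in\Delta_x\setminus J_x\}.$$

**Theorem.** Let $\mathcal G$ be any parahoric group scheme as in Definition 1, over an algebraically closed field of any characteristic.

1. The degrees identify $\mathrm{Pic}(\mathrm{Bun}_{\mathcal G})$ with the group of families of integers $(d_{x,i})$, with $x\in R$ and $i\in\Delta_x\setminus J_x$, for which $\sum_i\check a_id_{x,i}$ is independent of $x$.
2. One has $\mathrm{Pic}(\mathcal G_x)\cong\mathbb Z/n_x$, and there is an exact sequence (1.1). In particular,
$$c\big(\mathrm{Pic}(\mathrm{Bun}_{\mathcal G})\big)=\operatorname{lcm}_x(n_x)\,\mathbb Z.$$

**Proof.** 1. By Propositions 1 and 2, the degrees embed $\mathrm{Pic}(M)$ into the group of families $(d_{x,i})$, $i\in\Delta_x$, with equal central charges. By Example 1 and Proposition 4, that group is generated by the degrees of the $L_{x,\chi}$ and of $\Lambda$. The embedding is therefore an isomorphism.

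The map $f:M\to\mathrm{Bun}_{\mathcal G}$ is a bundle of flag varieties. Hence $f_*\mathbb G_m=\mathbb G_m$, and the degrees $d_{x,i}$ with $i\in J_x$ identify $R^1f_*\mathbb G_m$ with the constant sheaf $\bigoplus_x\mathbb Z^{J_x}$. The Leray spectral sequence gives an exact sequence

$$0\to\mathrm{Pic}(\mathrm{Bun}_{\mathcal G})\to\mathrm{Pic}(M)\to\bigoplus_{x\in R}\mathbb Z^{J_x}\to H^2_{\text{ét}}(\mathrm{Bun}_{\mathcal G},\mathbb G_m).\tag{7.1}$$

So $\mathrm{Pic}(\mathrm{Bun}_{\mathcal G})$ consists of the families that vanish on all the $J_x$, which is the first assertion.

2. For the connected linear group $\mathcal G_x$, there is an exact sequence [9]

$$0\to X^*(\mathcal G_x)\to X^*(A_x)\to\mathbb Z^{J_x}\to\mathrm{Pic}(\mathcal G_x)\to0.\tag{7.2}$$

Together with (2.1), it shows that $d\mapsto\sum_{i\in J_x}\check a_id_i$ induces an isomorphism $\mathrm{Pic}(\mathcal G_x)\cong\mathbb Z/n_x$. The class of $(d_{x,i}(\Lambda))_{i\in J_x}$ corresponds to 1, because $c_x(\Lambda)=1$ and $n_x$ divides the remaining labels. We define the map $\mathbb Z\to\bigoplus_x\mathrm{Pic}(\mathcal G_x)$ by sending 1 to these classes.

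By the first assertion, (2.1) and (7.2), the kernel of $c$ is $\bigoplus_xX^*(\mathcal G_x)$. By the first assertion again, an integer is a central charge exactly when it is divisible by every $n_x$. Finally, the image of $\mathrm{Pic}(M)$ in (7.1) is generated by the groups $X^*(A_x)$ and by the degrees of $\Lambda$. The last map of (7.1) therefore factors through $\bigoplus_x\mathrm{Pic}(\mathcal G_x)$, with kernel the image of $\mathbb Z$. Points outside $R$ contribute nothing to (1.1), since their fibres are semisimple and simply connected. ■

**Remark.** Exactness of (1.1) at its first two nonzero terms, together with $c\neq0$, is the conjecture of [18]. The formula for the image of $c$ is the conjecture of [6]. The sequence also embeds $(\bigoplus_x\mathbb Z/n_x)/\langle(1,\dots,1)\rangle$ into $H^2_{\text{ét}}(\mathrm{Bun}_{\mathcal G},\mathbb G_m)$. We do not claim that this embedding is onto.

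## 8. Application to roots of theta bundles

Let $\pi:C\to X$ be a connected Galois cover whose group $\Gamma$ acts on a simple, simply connected $k$-group $H$. Suppose that the group scheme $\mathcal G=(\pi_*(H\times C))^\Gamma$ is parahoric. Forgetting the equivariance gives a map $u:\mathrm{Bun}_{\mathcal G}\to\mathrm{Bun}_H(C)$. Let $\Theta$ be the line bundle of central charge 1 on the target.

**Proposition 5.** The bundle $u^*\Theta^m$ has a $|\Gamma|$-th root, after tensoring with a line bundle coming from $\bigoplus_xX^*(\mathcal G_x)$, if and only if $m$ annihilates every $\mathrm{Pic}(\mathcal G_x)$.

**Proof.** Take for $x_0$ a point over which $\pi$ is unramified. The Hecke line of type $(x_0,0)$ maps diagonally to the product of the $|\Gamma|$ Hecke lines at the points over $x_0$. The bundle $\Theta$ has degree 1 on each factor, so $c(u^*\Theta^m)=m|\Gamma|$. By (1.1), a root of the stated kind is the same as a line bundle of central charge $m$. The Theorem says when such a bundle exists. ■

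**Example 3.** Assume $\operatorname{char}k\ne2$. Let $\pi$ be a double cover with $b>0$ branch points, and let the involution act on $H=SL_n$, $n\ge3$, by $g\mapsto B\,(g^{\mathsf T})^{-1}B^{-1}$. At the branch points, the reductive quotient of $\mathcal G_x$ is the fixed-point group of the involution.

If $B$ is skew-symmetric, that group is $Sp_n$, which is simply connected. Then $u^*\Theta$ has a unique square root. This recovers the Pfaffian bundle of Zelaci [26].

If $B$ is symmetric, that group is $SO_n$, with Picard group $\mathbb Z/2$. Then $u^*\Theta$ generates $\mathrm{Pic}(\mathrm{Bun}_{\mathcal G})$ and has no square root. Moreover, $H^2_{\text{ét}}(\mathrm{Bun}_{\mathcal G},\mathbb G_m)$ contains $(\mathbb Z/2)^{b-1}$.

The two cases correspond to the time reversals with $\theta^2=-I$ and $\theta^2=I$ in [13], whose fixed-point groups are symplectic and orthogonal, respectively.

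## APPENDIX

We check (2.1) from the local Dynkin diagrams [25, §4.2], which do not depend on whether the ramification is tame; see also [7]. The labels are those of the affine algebras in [15]. It suffices to show that all but one of the $\alpha_i^\vee$ form a basis of $X_*(A_x)$, and that the last one is determined by a relation $\sum\check a_i\alpha_i^\vee=0$ in which it has coefficient 1 and the coefficients add up to $h^\vee$.

If $G$ splits over $F_x$, the $\alpha_i$ are the simple roots and the lowest root. The assertion then follows from simple connectedness and the definition of $h^\vee$.

Suppose that $G$ is non-split over $F_x$ and of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or trialitarian $D_4$. The relative root system is $C_n$, $B_n$, $F_4$ or $G_2$, respectively. The $\alpha_i$ are its simple roots and the negative of its highest short root. The simple relative coroots are the sums over Galois orbits of absolute simple coroots, so they form a basis of $X_*(A_x)$. The coroot of the highest short root is the highest coroot. The labels therefore add up to the Coxeter number of the relative system, namely $2n$, $2n$, $12$ or $6$. In each case this is $h^\vee$.

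Finally, suppose that $G$ is non-split of type $A_{2n}$. The relative root system is $BC_n$ and $X_*(A_x)=\mathbb Z^n$. The $\alpha_i$ are $e_1-e_2,\dots,e_{n-1}-e_n,\,2e_n,\,-e_1$, with coroots $e_1-e_2,\dots,e_{n-1}-e_n,\,e_n,\,-2e_1$. The labels are $2,\dots,2,1$, and they add up to $2n+1=h^\vee$.
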